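\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs,hyperref}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newenvironment{poc}{\begin{proof}[Proof of claim]}{\end{proof}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\disc}{disc}

\title{Beyond Nosal's spectral theorem: Undecidability and rigidity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Many theorems of spectral extremal graph theory are polynomial inequalities between eigenvalues and the numbers of a few small subgraphs. We show that no general method can settle such inequalities, even asymptotically, and even for $m$-edge graphs with spectral radius greater than $\sqrt m$.
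\begin{itemize}
\item No algorithm decides whether a homogeneous polynomial inequality between the eleven largest eigenvalues, the sum of squared degrees, and the numbers of edges, triangles and closed $4$-walks holds for all graphs. Either of the last two counts may be replaced by the least eigenvalue.
\item The same is true for inequalities between the spectral moments $\tr A^2,\dots,\tr A^{22}$. Hence the undecidability theorem of Hatami and Norine already holds for the densities of edges and cycles.
\item If ZFC is consistent, then some true inequalities of each kind have no proof in ZFC.
\end{itemize}
The first result rests on a rigidity theorem. It forces certain ratios of eigenvalues to be nearly integers, with an error that does not depend on the order of the graph.
\end{abstract}

\section{Introduction}

This paper concerns the limits of spectral methods in extremal graph theory. Let $G$ be a graph with $n$ vertices, $m$ edges and adjacency eigenvalues $\lambda_1\ge\dots\ge\lambda_n$. Put
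\[ w_j=\sum_{i=1}^n\lambda_i^j \qquad\text{and}\qquad M=\sum_{v\in V(G)}d_v^2 .\]
Thus $w_2=2m$, $w_3=6\,\#K_3$ and $w_4=8\,\#C_4+2M-2m$.

Nosal \cite{Nos} proved that $\lambda_1>\sqrt m$ forces a triangle. Following Li, Liu and Zhang \cite{LLZ}, we call a graph with $\lambda_1>\sqrt m$ \textbf{Nosal}. Bollob\'as and Nikiforov \cite{BN} obtained the counting version
\begin{equation}\label{eq:BN}
3\,\#K_3\ge\lambda_1(\lambda_1^2-m).
\end{equation}
They also conjectured that $\lambda_1^2+\lambda_2^2\le(1-\frac1r)2m$ for non-complete $K_{r+1}$-free graphs, and a proof has been announced by Coutinho, Liu, Spier, Tang and Zhang \cite{CLSTZ}.

Li, Liu and Zhang \cite{LLZ} showed that a Nosal graph has a book of size $\Omega(\sqrt m)$. By comparing $\lambda_1$, $\lambda_n$, $w_4$ and $M$, they also showed that it has at least $(\frac18-o(1))m^2$ four-cycles, and they asked for further sharp results of this kind. Such results have since been found for books \cite{ZYZZ,LLN}, kites \cite{CLT}, even cycles \cite{LLLZ} and odd cycles \cite{LLS}. The proofs use a variety of arguments, and one would like to have a single method that settles every spectral inequality. We show that there is none.

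\subsection{Eigenvalues, triangles and $4$-cycles}

Give each eigenvalue degree $1$, and give $m$, $M$ and $w_j$ the degrees $2$, $3$ and $j$. These are the rates at which the parameters grow under blow-ups. A polynomial in the parameters is \emph{homogeneous} if all its monomials have the same degree. For example, \eqref{eq:BN} is a homogeneous inequality of degree $3$.

Let $P$ be a homogeneous polynomial of degree $D$ with integer coefficients. We call $P$ \emph{valid} if $P(G)\ge0$ for every graph $G$ with at least eleven vertices and at least one edge. We say that $P$ \emph{fails strongly} if, for some $c>0$, there are arbitrarily large connected Nosal graphs with $P(G)\le-c\,m^{D/2}$.

\begin{theorem}\label{thm:main}
Consider the parameters $\lambda_1,\dots,\lambda_{11}$, $m$ and $M$, together with any two of $w_3$, $w_4$ and $\lambda_n$. No algorithm distinguishes the valid homogeneous polynomials in these parameters from those that fail strongly.
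\end{theorem}

In particular, it is undecidable whether $P(G)\ge0$ for all graphs, and it is undecidable whether $P(G)\ge-o(m^{D/2})$ for all Nosal graphs. With the choice $w_3$ and $\lambda_n$, the inequalities involve only twelve eigenvalues and the numbers of connected subgraphs on two or three vertices.

The closest earlier result is due to Hatami and Norine \cite{HN}. They proved that inequalities between homomorphism densities of arbitrary graphs are undecidable. For homomorphism numbers this goes back to Ioannidis and Ramakrishnan \cite{IR}. Blekherman, Raymond and Wei \cite{BRW} treated weighted graphs. These results do not cover the short list of parameters in Theorem \ref{thm:main}.

As in \cite{HN}, the difficulty is scale invariance. Subgraph counts are integers, but the sign of a homogeneous polynomial depends only on ratios such as $\lambda_2/\lambda_1$ and $w_3/m^{3/2}$. The integers needed for a Diophantine reduction must therefore be found elsewhere.

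\subsection{Spectral moments}

The parameter $M$ is not determined by the adjacency spectrum. If longer closed walks are allowed, then the traces alone suffice.

\begin{theorem}\label{thm:moments}
No algorithm distinguishes the valid homogeneous polynomials in $w_2,\dots,w_{22}$ from those that fail strongly.
\end{theorem}

Acevedo, Blekherman, Debus and Riener \cite{ABDR} proved that nonnegativity is undecidable for trace polynomials in several symmetric matrices. Theorem \ref{thm:moments} involves a single matrix.

\subsection{Rigidity and our approach}

A complete $(r+1)$-partite graph with parts of size $a$ has one positive eigenvalue, $ra$. Its other nonzero eigenvalues are $r$ copies of $-a$. So a disjoint union of $k$ such graphs with a common part size displays $k$ freely chosen integers as ratios of eigenvalues. The next theorem says that three numerical properties of this union already force the ratios to be integers.

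\begin{theorem}\label{thm:rigid}
For every $k\ge1$ there is an integer $C=C(k)\ge1$ with the following property. Let $G$ be a graph on $n>k$ vertices, let $a>0$, $R\ge2$ and $0<\varepsilon\le1$, and put $\alpha_i=\lambda_i/a$. Suppose that $\alpha_1\le R$, that $\alpha_k\ge1/R$, and that $\alpha_i-\alpha_{i+1}\ge1/R$ for $i<k$. Suppose also that
\begin{itemize}
\item[\rm(a)] $\big|\sum_{i>k}\alpha_i^2-\sum_{i\le k}\alpha_i\big|\le\varepsilon$;
\item[\rm(b)] $\sum_{i>k}\alpha_i^2(\alpha_i+1)^2\le\varepsilon$;
\item[\rm(c)] $M/a^3\le\sum_{i\le k}\alpha_i^2(\alpha_i+1)+\varepsilon$.
\end{itemize}
Then each of $\alpha_1,\dots,\alpha_k$ is within $R^C\varepsilon^{1/12}$ of an integer.
\end{theorem}

The error is polynomial in $R$ and independent of $n$ and $a$. Both features are needed for Theorem \ref{thm:main}.

\paragraph{Our approach.}
We take the outline of the reduction from \cite{HN}. One finds a nonnegative defect that can be small only near integer points, and uses it as a penalty in a Diophantine equation. The new work lies in constructing such defects from spectral data.

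For Theorem \ref{thm:rigid}, condition (b) says that the adjacency matrix is close to a matrix $L$ of low rank. The main step is to show that $L$ nearly vanishes on the diagonal. This does not follow from the absence of loops, since the diagonal has negligible weight in a large graph. We use instead that the entrywise polynomial $L(v,w)^2-L(v,w)$ has low rank and small norm. The combination of entrywise polynomials with a rank--trace inequality is a known device; see Alon \cite{Alon}. Once the diagonal is controlled, condition (c) shows that the top eigenvectors are almost constant along edges. The graph then nearly splits into pieces, and $\alpha_i$ is close to the number of negative eigenvalues of $L$ that belong to the $i$th piece.

For Theorem \ref{thm:moments}, the integers are multiplicities of eigenvalues. We recover them from the moments by Gaussian quadrature.

\paragraph{Organization.}
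Theorems \ref{thm:main}, \ref{thm:moments} and \ref{thm:rigid} are proved in Sections \ref{sec:main}, \ref{sec:moments} and \ref{sec:rigid}, respectively. Section \ref{sec:app} gives consequences, and Section \ref{sec:end} describes what remains open.

\paragraph{Notation.}
Graphs are finite and simple. When $R\ge2$ and $k$ have been fixed, $X\lesssim Y$ means that $|X|\le R^{C}Y$ for some $C$ depending only on $k$. Constant factors are absorbed because $R\ge2$.

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

We begin with the graphs that encode integers.

\begin{example}\label{ex:turan}
Let $r_1>\dots>r_k\ge1$ and $s\ge2$ be integers. Let $T_s(r_1,\dots,r_k)$ be the disjoint union, over $i\le k$, of complete $(r_i+1)$-partite graphs with parts of size $s$. Then $\lambda_i=r_is$ for $i\le k$, and $\lambda_{k+1}=0$. The other nonzero eigenvalues are $\sum_ir_i$ copies of $-s$. Moreover,
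\[ 2m=s^2\sum_i r_i(r_i+1),\qquad M=s^3\sum_i r_i^2(r_i+1).\]
If $r_1$ is large in terms of $r_2,\dots,r_k$, then this graph is Nosal.
\end{example}

We use Matiyasevich's nine-unknowns form of Hilbert's tenth problem.

\begin{lemma}[See \cite{Jones}]\label{lem:H10}
No algorithm decides whether a nonconstant polynomial $F\in\mathbb Z[x_1,\dots,x_9]$ has a zero in positive integers.
\end{lemma}

Let $F$ be an integer polynomial of degree $e\ge1$, in any number of variables, whose coefficients have absolute sum $h$. Put $c(F)=2e+\lceil\log_2(he)\rceil$.

\begin{lemma}\label{lem:round}
Let $R\ge2$. Let $x$ be a real vector with $|x_j|\le R$ for all $j$, and let $z$ be an integer vector with $|x_j-z_j|\le2R^{-c(F)-2}$ for all $j$. If $|F(x)|<\frac12$, then $F(z)=0$.
\end{lemma}

\begin{proof}
All coordinates of $x$ and $z$ lie in $[-2R,2R]$. By the mean value theorem,
\[ |F(x)-F(z)|\le he(2R)^{e-1}\cdot2R^{-c(F)-2}\le R^{-2}\le\tfrac14 .\]
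So the integer $F(z)$ has absolute value less than $1$.
\end{proof}

We now deduce Theorem \ref{thm:main} from Theorem \ref{thm:rigid}.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $F$ be as in Lemma \ref{lem:H10}. We compute a homogeneous polynomial $P$ that fails strongly if $F$ has a zero in positive integers, and is valid otherwise.

Let $G$ have $n\ge11$ and $m\ge1$. If $\lambda_n$ is an allowed parameter, put $a=-\lambda_n$. If not, put
\[ a=\frac{2m-\sum_{i\le10}\lambda_i^2}{\sum_{i\le10}\lambda_i}.\]
The numerator is at least $\lambda_n^2>0$. The denominator is positive because the eigenvalues are nonincreasing, sum to zero and are not all zero. So $a>0$ in both cases.

Write $\alpha_i=\lambda_i/a$ and
\[ \sigma_j=\sum_{i>10}\alpha_i^j=\frac{w_j}{a^j}-\sum_{i\le10}\alpha_i^j .\]
Define the defects
\[ D_1=\sigma_2-\sum_{i\le10}\alpha_i,\qquad D_2=\frac{M}{a^3}-\sum_{i\le10}\alpha_i^2(\alpha_i+1),\qquad D_3=\alpha_{11}, \]
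and
\[ D_4=\begin{cases}\sigma_4+2\sigma_3+\sigma_2&\text{if $w_3$ and $w_4$ are allowed},\\ \sigma_3+\sigma_2&\text{if $w_3$ and $\lambda_n$ are allowed},\\ \sigma_2-\sigma_4&\text{if $w_4$ and $\lambda_n$ are allowed}.\end{cases}\]
For $i\le10$ let $g_i=\alpha_i-\alpha_{i+1}\ge0$. Put
\[ W=2+\alpha_1^2,\qquad\rho=\frac{g_1g_2\cdots g_{10}}{W^{11}},\qquad N=24\big(C(10)+c(F)+3\big),\]
where $C(10)$ is the absolute constant from Theorem \ref{thm:rigid}. Finally, let
\[ \Phi=D_1^2+D_2^2+D_3^2+D_4^2+\rho^N\big(4F(g_2,\dots,g_{10})^2-1\big).\]

This is a rational function of the allowed parameters, homogeneous of degree zero. We have divided only by $a$, by $W$ and by $\sum_{i\le10}\lambda_i$, all of which are positive. Multiplying by the square of a common denominator therefore gives a homogeneous integer polynomial $P$ that has the same sign as $\Phi$ on every such $G$.

\begin{claim}\label{cl:sound}
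If $\Phi(G)<0$ for some $G$, then $F$ has a zero in positive integers.
\end{claim}

\begin{poc}
We must have $\rho>0$ and $|F(g_2,\dots,g_{10})|<\frac12$. With $R=1/\rho$, we also have $|D_j|<R^{-N/2}$ for all $j$.

Since $g_i\le2\alpha_1\le W$, we get $R\ge W\ge2$ and
\[ \alpha_1\le R,\qquad \frac4R\le\rho W^2\le g_i\le R\quad(i\le10).\]
Also $|\alpha_{11}|<1/R\le\frac12$, so $\alpha_{10}\ge1/R$.

If $a=-\lambda_n$, then $\alpha_i\in[-1,\frac12]$ for all $i>10$. On this interval $(\alpha+1)^2$ is at most $3(\alpha+1)$ and at most $3(1-\alpha^2)$. Hence in all three cases
\[ \sum_{i>10}\alpha_i^2(\alpha_i+1)^2\le3|D_4| .\]
So Theorem \ref{thm:rigid} applies with $k=10$ and $\varepsilon=3R^{-N/2}$. It gives integers $r_1,\dots,r_{10}$ with
\[ |\alpha_i-r_i|\le R^{C(10)+1-N/24}=R^{-c(F)-2}.\]
The same bound holds for $i=11$ with $r_{11}=0$.

The integers $z_i=r_i-r_{i+1}$ are thus within $2R^{-c(F)-2}$ of $g_i\ge4/R$, so they are positive. By Lemma \ref{lem:round}, $F(z_2,\dots,z_{10})=0$.
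\end{poc}

Conversely, suppose that $F(z_2,\dots,z_{10})=0$ for positive integers $z_i$. Put $r_i=z_i+\dots+z_{10}$ for $2\le i\le10$. Choose $r_1>r_2$ so large that $T_s=T_s(r_1,\dots,r_{10})$ is Nosal.

For $T_s$, both definitions give $a=s$. By Example \ref{ex:turan}, all four defects vanish, $\rho>0$, and $g_i=z_i$ for $2\le i\le10$. Hence $\Phi(T_s)<0$, and $P(T_s)=-c's^D$, where $D=\deg P$ and $c'>0$ does not depend on $s$.

Add nine edges to make $T_s$ connected. Each eigenvalue moves by $O(1)$, and each parameter of degree $j$ changes by $o(s^j)$ as $s\to\infty$. For large $s$, the new graph is Nosal and has $P\le-c's^D/2$. Since $m=\Theta(s^2)$, the polynomial $P$ fails strongly. Lemma \ref{lem:H10} completes the proof.
\end{proof}

\section{Proof of Theorem \ref{thm:moments}}\label{sec:moments}

Here we take $k=10$ in the notation $\lesssim$. Let $\lambda_1,\dots,\lambda_n$ be any real numbers, with power sums $w_j$. The measure $\nu=\sum_i\lambda_i^2\delta_{\lambda_i}$ has $j$th moment $w_{j+2}$. Put
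\[ H=\det(w_{i+j+2})_{0\le i,j\le9}.\]

Suppose that $H\ne0$, which means that $\nu$ has at least ten atoms. We use the following standard facts about Gaussian quadrature; see \cite{Sze}. There is a unique monic polynomial $\pi$ of degree $10$ that is $\nu$-orthogonal to all polynomials of lower degree. The coefficients of $H\pi$ are integer polynomials in $w_2,\dots,w_{21}$. The roots $\theta_1,\dots,\theta_{10}$ of $\pi$ are real and distinct, and they lie in the convex hull of the support of $\nu$. Finally, the weights
\[ c_j=\int p_j\,d\nu,\qquad\text{where}\quad p_j(t)=\prod_{i\ne j}\frac{t-\theta_i}{\theta_j-\theta_i},\]
are positive and sum to $w_2$.

Suppose also that $\pi(0)\ne0$, and define the scale-invariant quantities
\[ y_j=\frac{c_j}{\theta_j^2},\qquad
\varepsilon=\frac1{w_2^{11}}\int\pi^2\,d\nu,\qquad
\rho=\frac12\prod_j\frac{c_j\theta_j^2}{w_2^2}\prod_{i<j}\frac{(\theta_i-\theta_j)^2}{4w_2}.\]
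If $\nu$ has exactly ten atoms, then $\varepsilon=0$, the atoms are the $\theta_j$, and $y_j$ is the multiplicity of $\theta_j$ among the $\lambda_i$. We need a stable form of this observation.

\begin{lemma}\label{lem:quad}
There is an absolute integer constant $C_0$ such that, with $R=1/\rho$, we have $R\ge2$ and $2/R\le y_j\le R$, and each $y_j$ is within $R^{C_0}\sqrt\varepsilon$ of an integer.
\end{lemma}

\begin{proof}
Scale so that $w_2=1$. Then $\nu$ is a probability measure on $[-1,1]$. Each of the numbers $c_j$, $\theta_j^2$ and $(\theta_i-\theta_j)^2/4$ is at most $1$, and their product is $2/R$. So each is at least $2/R$. This gives the bounds on $R$ and $y_j$, as well as
\[ |\theta_j|\ge2/R,\qquad|\theta_i-\theta_j|\ge4/R\quad(i\ne j).\]

Let $\delta(t)$ be the distance from $t$ to the nearest root of $\pi$. Every other root is at distance at least $2/R$ from $t$, so $\delta(t)\lesssim|\pi(t)|$. By the Cauchy--Schwarz inequality, $\int\delta\,d\nu\lesssim\sqrt\varepsilon$.

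Let $u_j(t)=t^{-2}$ if $|t-\theta_j|<1/R$, and let $u_j(t)=0$ otherwise. Then $\int u_j\,d\nu$ counts the indices $i$ with $|\lambda_i-\theta_j|<1/R$, so it is an integer.

The function $u_j-\theta_j^{-2}p_j$ vanishes at all ten roots. Its derivative is $\lesssim1$ at distance less than $1/R$ from any root, and its values on $[-1,1]$ are $\lesssim1$. Therefore $u_j-\theta_j^{-2}p_j\lesssim\delta$ on $[-1,1]$. Integrating against $\nu$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:moments}]
Given $F$ as in Lemma \ref{lem:H10}, let
\[ \widetilde F(y)=\prod_{\tau\in S_{10}}F(y_{\tau(1)},\dots,y_{\tau(9)}),\qquad N=2\big(C_0+c(\widetilde F)+2\big),\]
and put
\[ \Phi=\varepsilon+\rho^N\big(4\widetilde F(y)^2-1\big).\]

The function $\Phi$ is symmetric and rational in the $\theta_j$, with coefficients in $\mathbb Q[w_2^{-1},w_2,\dots,w_{22}]$. Its denominator is a product of roots of $\pi$ and their differences. Let
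\[ Q=w_2\,H^{20}\,\pi(0)\disc(\pi).\]
The discriminant has degree $18$ in the coefficients of $\pi$, so $Q$ is a homogeneous polynomial in the $w_j$ that is divisible by $H$.

By the fundamental theorem on symmetric polynomials, we can compute an integer $s$ such that $P=Q^{2s}\Phi$ is a homogeneous polynomial in $w_2,\dots,w_{22}$ divisible by $Q$. After scaling by a positive integer, $P$ has integer coefficients. If $Q=0$, then $P=0$. If $Q\ne0$, then $\Phi$ is defined and has the same sign as $P$.

Suppose that $P<0$ for some real sequence. Then $\varepsilon<R^{-N}$ and $|\widetilde F(y)|<\frac12$. By Lemma \ref{lem:quad}, each $y_j$ is within $R^{-c(\widetilde F)-2}$ of an integer $z_j$, which is positive since $y_j\ge2/R$. Lemma \ref{lem:round} gives $\widetilde F(z)=0$. So $F$ has a zero in positive integers.

Conversely, let $F(z_1,\dots,z_9)=0$ with positive integers $z_j$. Choose an integer $T$ with $T^2>\sum_jz_jj^2$. Take the sequence consisting of $z_j$ copies of $j$ for each $j\le9$ and one copy of $T$. Its measure $\nu$ has exactly ten atoms. Thus $Q\ne0$, $\varepsilon=0$ and $\widetilde F(y)=0$, which gives $P<0$.

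For each term $t$ of this sequence take a clique of order $tb$, and connect these cliques with a bounded number of edges. As $b\to\infty$, the ratio $w_j/b^j$ for the resulting graph tends to the $j$th power sum of the sequence, for every $j\ge2$. By the choice of $T$, the graph is Nosal for large $b$. Hence $P$ fails strongly, and Lemma \ref{lem:H10} finishes the proof.
\end{proof}

\section{Proof of Theorem \ref{thm:rigid}}\label{sec:rigid}

The graphs in Example \ref{ex:turan} satisfy (a)--(c) with $a=s$ and $\varepsilon=0$. The next example shows that condition (c) cannot be dropped.

\begin{example}\label{ex:cone}
Let $p>q\ge2$. Take a complete $p$-partite graph and a disjoint complete $q$-partite graph, both with parts of size $2$, and add one vertex adjacent to everything. With $a=2$, the quotient matrix gives
\[ \alpha_1,\alpha_2=\tfrac12\Big(p+q-1\pm\sqrt{(p-q)^2+1}\Big),\]
and every other $\alpha_i$ is $0$ or $-1$. So (a) and (b) hold with $k=2$ and $\varepsilon=0$, but $\alpha_1$ and $\alpha_2$ are irrational.
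\end{example}

Give each vertex of $G=(V,E(G))$ the measure $1/a$, so that $\int f=a^{-1}\sum_vf(v)$. Write $\mu(S)=|S|/a$. A \emph{kernel} $K\colon V\times V\to\mathbb R$ acts on functions by $(Kf)(v)=\int K(v,w)f(w)\,dw$. We put
\[ \tr K=\int K(v,v)\,dv,\qquad\|K\|^2=\iint K(v,w)^2\,dv\,dw .\]
The norm $\|K\|$ bounds the operator norm of $K$ on $L^2(\mu)$. For a kernel of low rank, it also controls the diagonal.

\begin{lemma}\label{lem:diag}
If $K$ is a symmetric kernel of rank $r$, then $\int|K(v,v)|\,dv\le\sqrt r\,\|K\|$.
\end{lemma}

\begin{proof}
Write $K(v,w)=\sum_{j\le r}\kappa_j\phi_j(v)\phi_j(w)$ with orthonormal $\phi_j$. The left side is at most $\sum_j|\kappa_j|$, and $\|K\|^2=\sum_j\kappa_j^2$.
\end{proof}

For the rest of this section, assume the hypotheses of Theorem \ref{thm:rigid}.

\subsection{The diagonal of the low-rank approximation}

The adjacency kernel $A$ has eigenvalues $\alpha_i$. Let $f_1,\dots,f_n$ be corresponding orthonormal eigenfunctions. Since $A$ takes only the values $0$ and $1$, the normalized degree $d(v)=d_v/a$ satisfies
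\begin{equation}\label{eq:deg}
d(v)=\int A(v,w)^2\,dw=\sum_i\alpha_i^2f_i(v)^2 .
\end{equation}
By (a) and (c), we have $\int d\lesssim1$ and $\int d^2=M/a^3\lesssim1$. Consequently,
\begin{equation}\label{eq:tail}
\int_{\{d>t\}}d\lesssim\frac1t\qquad\text{for all }t>0 .
\end{equation}

Let $I=\{i>k:\alpha_i<-\frac12\}$, and define
\[ A_+(v,w)=\sum_{i\le k}\alpha_if_i(v)f_i(w),\qquad E(v,w)=\sum_{i\in I}f_i(v)f_i(w),\qquad L=A_+-E .\]
The kernel $E$ is an orthogonal projection. Since $|I|\le4\sum_{i>k}\alpha_i^2\lesssim1$, the rank of $L$ is $\lesssim1$.

For $i>k$, put $\beta_i=-1$ if $i\in I$ and $\beta_i=0$ otherwise. Then $|\alpha_i-\beta_i|\le2|\alpha_i(\alpha_i+1)|$, so (b) gives
\begin{equation}\label{eq:AL}
\|A-L\|^2=\sum_{i>k}(\alpha_i-\beta_i)^2\le4\varepsilon .
\end{equation}
The Cauchy--Schwarz inequality and (a) now give
\begin{equation}\label{eq:trace}
\sum_{i>k}|\alpha_i^2-\beta_i^2|\lesssim\sqrt\varepsilon,\qquad\tr L=\sum_{i\le k}\alpha_i-|I|\lesssim\sqrt\varepsilon .
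\end{equation}

Put $\ell(v)=L(v,v)$ and $q(v)=\sum_{i\le k}\alpha_i(\alpha_i+1)f_i(v)^2$.

\begin{lemma}\label{lem:loops}
We have $\int|\ell|\lesssim\varepsilon^{1/4}$ and $\int|q-d|\lesssim\varepsilon^{1/4}$.
\end{lemma}

\begin{proof}
We have $\alpha_i\le R\alpha_i^2$ for $i\le k$, and $1\le4\alpha_i^2$ for $i\in I$. So \eqref{eq:deg} and the Cauchy--Schwarz inequality give
\begin{equation}\label{eq:ptwise}
L(v,w)\lesssim\sqrt{d(v)d(w)} .
\end{equation}

Let $U=\{v:d(v)\le\varepsilon^{-1/4}\}$. Define $K(v,w)=L(v,w)^2-L(v,w)$ on $U\times U$, and $K=0$ elsewhere. If $L$ has rank $r$, then $K$ has rank at most $r^2+r\lesssim1$. Since $A(v,w)^2=A(v,w)$, on $U\times U$ we have
\[ K(v,w)=\big(L(v,w)-A(v,w)\big)\big(L(v,w)+A(v,w)-1\big).\]
By \eqref{eq:AL} and \eqref{eq:ptwise}, $\|K\|\lesssim\varepsilon^{-1/4}\sqrt\varepsilon=\varepsilon^{1/4}$. Lemma \ref{lem:diag} then gives
\[ \int_U|\ell^2-\ell|\lesssim\varepsilon^{1/4}.\]

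The negative part $\ell_-=\max\{-\ell,0\}$ is at most $|\ell^2-\ell|$. Also $\int_{V\setminus U}|\ell|\lesssim\varepsilon^{1/4}$ by \eqref{eq:tail} and \eqref{eq:ptwise}. Thus $\int\ell_-\lesssim\varepsilon^{1/4}$. Together with \eqref{eq:trace}, this yields
\[ \int|\ell|=\tr L+2\int\ell_-\lesssim\varepsilon^{1/4}.\]

Finally, \eqref{eq:deg} gives $q-d=\ell+\sum_{i>k}(\beta_i^2-\alpha_i^2)f_i^2$. The second estimate follows from the first and \eqref{eq:trace}.
\end{proof}

\subsection{Splitting the graph}

\begin{proof}[Proof of Theorem \ref{thm:rigid}]
Put $\eta=\varepsilon^{1/12}$. Delete every edge that meets a vertex with $d(v)>\eta^{-2}$. Let $B$ be the adjacency kernel of the remaining graph, and let $b(v)=\int B(v,w)\,dw$. Then $b\le\min\{d,\eta^{-2}\}$, and \eqref{eq:tail} gives
\begin{equation}\label{eq:AB}
\|A-B\|^2=\int(d-b)\lesssim\eta^2 .
\end{equation}
For $i\le k$, let
\[ \mathcal E_i=\iint B(v,w)\big(f_i(v)-f_i(w)\big)^2\,dv\,dw .\]

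\begin{claim}\label{cl:energy}
$\mathcal E_i\lesssim\eta$ for every $i\le k$.
\end{claim}

\begin{poc}
Expanding the square gives
\[ \tfrac12\mathcal E_i=\int bf_i^2-\langle f_i,Bf_i\rangle\le\int bf_i^2-\alpha_i+\|A-B\| .\]
Multiply by $\alpha_i(\alpha_i+1)$ and sum over $i\le k$. Since $\int bq\le\int d^2+\eta^{-2}\int|q-d|$, we obtain
\[ \frac12\sum_{i\le k}\alpha_i(\alpha_i+1)\mathcal E_i\le\Big(\int d^2-\sum_{i\le k}\alpha_i^2(\alpha_i+1)\Big)+\eta^{-2}\int|q-d|+\|A-B\|\sum_{i\le k}\alpha_i(\alpha_i+1).\]
The first term on the right is at most $\varepsilon$ by (c). The other two are $\lesssim\eta$ by Lemma \ref{lem:loops} and \eqref{eq:AB}. The claim follows because $\mathcal E_i\ge0$ and $\alpha_i\ge1/R$.
\end{poc}

For $i\le k$, define
\[ S_i=\Big\{v:|b(v)-\alpha_i|<\frac1{2R}\Big\}.\]
These sets are disjoint. On $S_i$ we have $b>1/(2R)$, so $\mu(S_i)\le2R\int b\lesssim1$.

\begin{claim}\label{cl:support}
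$\int_{V\setminus S_i}f_i^2\lesssim\eta$ for every $i\le k$.
\end{claim}

\begin{poc}
Since $Af_i=\alpha_if_i$, we have
\[ (b-\alpha_i)f_i=(bf_i-Bf_i)+(B-A)f_i .\]
By the Cauchy--Schwarz inequality,
\[ \big((bf_i-Bf_i)(v)\big)^2\le b(v)\int B(v,w)\big(f_i(v)-f_i(w)\big)^2\,dw .\]
Outside $S_i$, both $1/(b-\alpha_i)^2$ and $b/(b-\alpha_i)^2$ are $\lesssim1$. For the second, use $b\le|b-\alpha_i|+R$. Hence
\[ \int_{V\setminus S_i}f_i^2\lesssim\mathcal E_i+\|A-B\|^2\lesssim\eta .\qedhere\]
\end{poc}

Fix $i\le k$ and put $S=S_i$. For a kernel $K$, let $K'$ denote its restriction to $S\times(V\setminus S)$.

\begin{claim}\label{cl:cut}
$\|A'\|^2\lesssim\eta$.
\end{claim}

\begin{poc}
Let $y=\sqrt{\alpha_i(\alpha_i+1)}\,f_i$. For $j\ne i$ we have $S\subseteq V\setminus S_j$. So Lemma \ref{lem:loops}, \eqref{eq:AB} and Claim \ref{cl:support} give
\[ \int_S|y^2-b|\le\int|q-d|+\int(d-b)+\sum_{j\le k,\,j\ne i}\alpha_j(\alpha_j+1)\int_Sf_j^2\lesssim\eta .\]
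Consider the exceptional sets
\[ X=\{v\in S:y(v)^2<b(v)/2\},\qquad Y=\{w\notin S:y(w)^2>1/(16R)\}.\]
The last estimate gives $\int_Xb\lesssim\eta$, and Claim \ref{cl:support} gives $\mu(Y)\lesssim\eta$.

If $v\in S\setminus X$ and $w\notin S\cup Y$, then $|y(v)|\ge1/(2\sqrt R)$ and $|y(w)|\le1/(4\sqrt R)$. For such a pair, $(y(v)-y(w))^2\ge1/(16R)$. Therefore
\[ \|B'\|^2\le\int_Xb+\mu(S)\mu(Y)+16R\,\alpha_i(\alpha_i+1)\,\mathcal E_i\lesssim\eta .\]
By \eqref{eq:AB}, the same estimate holds for $\|A'\|^2$.
\end{poc}

By Claim \ref{cl:support}, for each $j\le k$ one of $\int_Sf_j^2$ and $\int_{V\setminus S}f_j^2$ is $\lesssim\eta$. Hence $\|A_+'\|\lesssim\sqrt\eta$. Since $E=A_+-A+(A-L)$, Claim \ref{cl:cut} and \eqref{eq:AL} give $\|E'\|^2\lesssim\eta$.

Let $t_1,t_2,\ldots\in[0,1]$ be the eigenvalues of the restriction of $E$ to $S\times S$. Because $E$ is a projection, $E(v,v)=\int E(v,w)^2\,dw$. Thus
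\[ \sum_jt_j(1-t_j)=\int_SE(v,v)\,dv-\iint_{S\times S}E(v,w)^2\,dv\,dw=\|E'\|^2\lesssim\eta .\]
As $\min\{t,1-t\}\le2t(1-t)$, the distance from $\sum_jt_j$ to the nearest integer is $\lesssim\eta$.

On the other hand, Lemma \ref{lem:loops} and Claim \ref{cl:support} give
\[ \sum_jt_j-\alpha_i=\sum_{j\le k}\alpha_j\int_Sf_j^2-\alpha_i-\int_S\ell\lesssim\eta .\]
So the distance from $\alpha_i$ to the nearest integer is $\lesssim\eta=\varepsilon^{1/12}$.
\end{proof}

\section{Applications}\label{sec:app}

\subsection{Proofs and counterexamples}

Fix one of the lists of parameters in Theorems \ref{thm:main} and \ref{thm:moments}. Eigenvalues of graphs are algebraic numbers, so the sign of $P(G)$ is computable for any given $P$ and $G$. The invalid polynomials can therefore be enumerated. By our theorems, the valid ones cannot.

\begin{cor}
No computable function of $P$ bounds the order of a smallest counterexample for every invalid $P$. Moreover, every sound system of finite, algorithmically checkable certificates fails to certify some valid $P$. If ZFC is consistent, then it fails to prove the validity of some valid $P$.
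\end{cor}

\begin{proof}
A computable bound would decide validity by a finite search. A complete system of certificates would enumerate the valid polynomials. Finally, ZFC can verify any finite counterexample. If it is consistent, its proofs of validity therefore form a sound system of certificates.
\end{proof}

This applies, for instance, to sum-of-squares and flag algebra certificates with algebraic coefficients.

\subsection{Cycle densities and trace polynomials}

Write $t(H,G)$ for the homomorphism density of $H$ in $G$. Then $t(K_2,G)=w_2/n^2$ and $t(C_j,G)=w_j/n^j$. This normalization does not change the sign of a homogeneous polynomial. Also, the proof of Theorem \ref{thm:moments} shows that if $F$ has no zero in positive integers, then $P\ge0$ for \emph{every} finite real sequence. We obtain the following.

\begin{cor}
Given an integer polynomial $P$, each of the following questions is undecidable.
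\begin{itemize}
\item[\rm(a)] Is $P\big(t(K_2,G),t(C_3,G),\dots,t(C_{22},G)\big)\ge0$ for every graph $G$?
\item[\rm(b)] Is $P(\tr X^2,\dots,\tr X^{22})\ge0$ for every real symmetric matrix $X$ of every order?
\end{itemize}
\end{cor}

\section{Concluding remarks}\label{sec:end}

Our theorems rule out a general method. They do not determine any of the individual constants that remain open, and two natural classes of inequalities escape them.

\medskip\noindent\textbf{Eigenvalues and edges alone.}
The proof of Theorem \ref{thm:main} needs $w_3$ or $w_4$ to control the unlisted eigenvalues. It needs $M$ to exclude Example \ref{ex:cone}. We do not know whether these parameters can be removed.

\begin{problem}
For fixed $k$, is the validity of homogeneous polynomial inequalities between $m$ and the $k$ largest and $k$ smallest eigenvalues decidable?
\end{problem}

\noindent\textbf{The spectral radius alone.}
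Most supersaturation theorems, including \eqref{eq:BN}, involve only one eigenvalue. The reduction in Section \ref{sec:main} uses one eigenvalue for each unknown.

\begin{problem}
Is the validity of homogeneous polynomial inequalities between $\lambda_1$, $m$, $w_3$ and $w_4$ decidable?
\end{problem}

Table \ref{tab:summary} collects the results and questions.

\begin{table}[ht]
\centering
\begin{tabular}{ll}
\toprule
Parameters & Homogeneous inequalities\\
\midrule
$\lambda_1,\dots,\lambda_{11},m,M$ and two of $w_3,w_4,\lambda_n$ & undecidable (Theorem \ref{thm:main})\\
$w_2,\dots,w_{22}$ & undecidable (Theorem \ref{thm:moments})\\
$m$ and finitely many extreme eigenvalues & not settled here\\
$\lambda_1,m,w_3,w_4$ & not settled here\\
\bottomrule
\end{tabular}
\caption{Decision problems for spectral inequalities.}
\label{tab:summary}
\end{table}

\end{document}
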